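\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf The Brezis--Nirenberg problem for the $p$- and $(p,q)$-Laplacians in critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N\ge4$ and $1<p<N$. We show that the Brezis--Nirenberg problem for the $p$-Laplacian has nontrivial solutions for arbitrarily small positive values of the parameter in every bounded domain, and infinitely many solutions for every positive value in a ball. This includes the critical dimensions $N<p^2$. The same holds for the $(p,q)$-Laplacian when the exponent of the subcritical term exceeds $Nq/(N-p)$, and this threshold is sharp for solutions of bounded energy.
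\end{abstract}

\section{Introduction}

We study the critical problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta_p u-\nu\,\Delta_q u&=b\,|u|^{s-2}u+|u|^{p^*-2}u&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $1<q<p<N$, $p^*=Np/(N-p)$, $1<s<p^*$, $b>0$, and $\nu\in\{0,1\}$.

For $\nu=0$ and $s=p$ this is the quasilinear version of the problem of Brezis and Nirenberg \cite{BN}. If $N\ge p^2$, it has a positive solution for all $b$ below the first eigenvalue (see Garc\'{\i}a Azorero and Peral \cite{GP1}, Egnell \cite{Eg}, and Guedda and V\'eron \cite{GV}). In the critical dimensions $p<N<p^2$, a ball carries no positive radial solution for small $b$ \cite{Eg}. Angeloni and Esposito \cite{AE} characterized the threshold for ground states in part of this range. For $p=2$ and $N=3$, Brezis \cite[Open Problem 1.1]{Br} asked whether sign-changing solutions exist in the ball below the threshold. Sun, Wei, and Yang \cite{SWY} answered this affirmatively, and Fern\'andez et al.\ \cite{FMNP} gave another construction for small $b$. Both works use the Kelvin transform and a nondegenerate sign-changing entire solution. Neither tool is available for general $p$. When $p\ne2$ and $N<p^2$, we know of no star-shaped domain where solutions had been found for arbitrarily small $b$.

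For $\nu=1$, following work of Li and Zhang \cite{LZ}, Yin and Yang \cite{YY}, and Candito et al.\ \cite{CMP}, Ho, Perera, and Sim \cite{HPS} obtained a nontrivial solution for all $b>0$ when
\begin{equation}\label{HPS}
\max\left\{\frac{N^2(p-1)}{(N-1)(N-p)},\frac{Nq}{N-p}\right\}<s<p^*.
\end{equation}
The first entry in the maximum, like the condition $N\ge p^2$, comes from the slow decay of the Aubin--Talenti functions. Here we remove both restrictions for $N\ge4$, in the following sense.

\begin{theorem}\label{T1}
Let $N\ge4$, $1<p<N$, $\nu=0$, and $s=p$.
\begin{enumerate}
\item In every bounded domain and for every $b_0>0$, problem \eqref{P} has a nontrivial weak solution for all $b$ in a subset of $(0,b_0)$ of positive measure.
\item In a ball, it has infinitely many sign-changing weak solutions for every $b>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge4$, $\nu=1$, and $q<s<p^*$. Both conclusions of Theorem \ref{T1} hold if $s>Nq/(N-p)$. In a star-shaped domain with $C^2$-boundary, problem \eqref{P} has nontrivial weak solutions of bounded energy along some sequence $b_j\to0$ if and only if $s>Nq/(N-p)$.
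\end{theorem}

These follow from Theorems \ref{TA}--\ref{TC} below. The main one is Theorem \ref{TA}, in which the domain has no symmetry and no nondegeneracy is assumed.

\section{Statement of results}

Weak solutions of problem \eqref{P} are the critical points of
\[
E_b(u)=\int_\Omega\left(\frac1p|\nabla u|^p+\frac\nu q|\nabla u|^q-\frac bs|u|^s-\frac1{p^*}|u|^{p^*}\right)dx,\quad u\in W^{1,p}_0(\Omega).
\]
For the existence results we assume that $N\ge4$ and
\begin{equation}\label{H}
\text{either}\quad\nu=0,\ \ p\le s<p^*\qquad\text{or}\quad\nu=1,\ \ \frac{Nq}{N-p}<s<p^*.
\end{equation}

\begin{theorem}\label{TA}
Let $N\ge4$ and assume \eqref{H}. There are $c_*,\theta>0$ with the following property. If $\Omega$ is any bounded domain and $\B$ is the set of $b>0$ for which problem \eqref{P} has a nontrivial weak solution with $E_b(u)\le c_*$, then
\[
|\B\cap(0,b)|\ge b^\theta\quad\text{for all sufficiently small }b>0.
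\]
When $\nu=0$, any $\theta>1$ is allowed, with $c_*$ depending on $\theta$.
\end{theorem}

Write $x=(z_1,z_2,y)\in\mathbb C\times\mathbb C\times\R^{N-4}$.

\begin{theorem}\label{TB}
Let $N\ge4$ and assume \eqref{H}. If $0\in\Omega$ and $\Omega$ is invariant under the rotations of $z_1$ and of $z_2$, then problem \eqref{P} has infinitely many sign-changing weak solutions for every $b>0$.
\end{theorem}

\begin{remark}
The model for this statement is the semilinear result of Fortunato and Jannelli \cite{FJ}, which concerns the noncritical dimensions $N\ge4$.
\end{remark}

\begin{theorem}\label{TC}
Let $N\ge2$, $\nu=1$, and $q<s\le Nq/(N-p)$, and let $\Omega$ be star-shaped with $C^2$-boundary. There are $b_0,c>0$ such that the following hold for $0<b<b_0$.
\begin{enumerate}
\item Every nontrivial weak solution of problem \eqref{P} satisfies $E_b(u)\ge c\,b^{-p^*/(s-q)}$.
\item If $q>p-1+p/N$, there is no nontrivial weak solution.
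\end{enumerate}
\end{theorem}

\begin{remark}
When $q>p-1+p/N$, the maximum in \eqref{HPS} is $Nq/(N-p)$, so (ii) shows that the condition of \cite{HPS} is necessary as well as sufficient.
\end{remark}

\begin{remark}
We do not prove that $\B$ contains every small $b$, and our existence results do not cover $N=2,3$.
\end{remark}

The proofs start from least energy entire solutions in a class of sign-changing symmetric functions, as in Clapp and Lopez Rios \cite{CL}. We choose the symmetries so that these solutions decay as fast as we wish. That faster decay overcomes a critical dimension is also the idea of \cite{SWY,FMNP}. This gives Theorem \ref{TB}.

For Theorem \ref{TA} we place $\Omega$ between two concentric balls. If $\B$ is too small, a deformation in the spirit of Struwe's monotonicity trick \cite{St} is available in $\Omega$. Gluing rotated copies of it produces equivariant maps, from arbitrarily long joins of a finite $2$-group, into the set of functions lying below the symmetric least energy level. Proposition \ref{Pobs} shows that there are no such maps. It combines a Borsuk--Ulam theorem with a finite Morse index property of the entire solutions.

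\section{Preliminaries}

In this section $N\ge4$. Let $\D=D^{1,p}(\R^N)$, let $|\cdot|_r$ be the $L^r$-norm, and set $\norm u=|\nabla u|_p$. Functions are extended by zero, and $S$ is the best Sobolev constant. We use the standard local theory for $|\Delta_pv|\le V|v|^{p-1}$:
\begin{itemize}
\item the Harnack inequality, and the local bound for $\sup|v|$ by any $L^r$-quasinorm, when $V$ is bounded \cite{Tr};
\item the $C^{1,\alpha}$-estimate with $\alpha=\alpha(N,p)\in(0,1)$, when $\Delta_pv$ is bounded \cite{DB,To};
\item the local bound given by Moser iteration when $V=C|v|^{p^*-p}$ and the local $L^{p^*}$-norm of $v$ is small.
\end{itemize}

\subsection{Symmetric extremals}

Let $k\ge16$ be a power of $2$. Let $G$ be the compact group consisting of the maps
\begin{equation}\label{G}
(z_1,z_2,y)\mapsto(e^{i\omega_1}z_1,e^{i\omega_2}z_2,y),\qquad k(\omega_1-\omega_2)\in2\pi\Z,
\end{equation}
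and of their compositions with $(z_1,z_2,y)\mapsto(\bar z_1,\bar z_2,y)$. Put $\chi=1$ on the former and $\chi=-1$ on the latter, and let $G$ act on functions by $(gu)(x)=\chi(g)\,u(g^{-1}x)$. We call the fixed functions \emph{symmetric}. They form the subspace $\D^G$, and $u^\sharp=\int_Ggu\,dg$ is the projection onto it. The maps \eqref{G} with $\omega_1=\omega_2$ form a circle $\mathbb T$, which acts freely off the \emph{axis} $\{z_1=z_2=0\}$.

Set
\[
\rho=\min\{|z_1|,|z_2|\},\qquad\vartheta=\arg(z_1\bar z_2),\qquad\sigma=\operatorname{sign}\operatorname{Im}(z_1\bar z_2)^k,\qquad Z=\{\sigma=0\}.
\]
The complement of $Z$ consists of $2k$ congruent connected wedges, one of which is $\W=\{\rho>0,\ 0<\vartheta<\pi/k\}$, and
\begin{equation}\label{dense}
\dist(x,Z)\le\pi\rho(x)/k.
\end{equation}
A symmetric function $u$ depends only on $(|z_1|,|z_2|,\vartheta,y)$, is odd and $2\pi/k$-periodic in $\vartheta$, and vanishes on $Z$. The function $\sigma|u|$ is then symmetric and has the same norms. Let
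\[
S_k=\inf_{u\in\D^G\setminus\{0\}}\frac{\norm u^p}{|u|_{p^*}^p},\qquad c_k=\frac1NS_k^{N/p},\qquad J(u)=\norm u^p-S_k|u|_{p^*}^p.
\]
The Sobolev inequality in each wedge gives $S_k\ge(2k)^{p/N}S$. For symmetric $u$ we have $J'(u)\phi=J'(u)\phi^\sharp$, and likewise for any invariant functional.

For a dyadic cube $Q=x_Q+[0,\ell)^N$, set $u_Q(x)=\ell^{N/p^*}u(x_Q+\ell x)$, and let $Q_0=[0,1)^N$. We call $Q$ \emph{axial} if $x_Q$ is on the axis. In that case $u\mapsto u_Q$ commutes with $G$. We have
\begin{equation}\label{refined}
|u|_{p^*}\le C\norm u^{1-p/N}\Big(\sup_Q\Big|\int_{Q_0}u_Q\Big|\Big)^{p/N}.
\end{equation}
Indeed, if $\delta$ is the supremum and $\mathcal M$ is the maximal operator, then $|u|\le\delta\ell^{-N/p^*}+C\ell\,\mathcal M|\nabla u|$ a.e.\ for every dyadic $\ell$. Optimizing in $\ell$ and integrating gives \eqref{refined}.

\begin{lemma}\label{Lext}
Let $u_n\in\D^G$, $|u_n|_{p^*}\to1$, and $\norm{u_n}^p\to S_k$. Along a subsequence there are axial cubes $Q_n$ such that $(u_n)_{Q_n}\to\pm U$ in $\D$, where
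\[
U\in\D^G,\quad|U|_{p^*}=1,\quad-\Delta_pU=S_k|U|^{p^*-2}U,\quad\sigma U>0\text{ off }Z.
\]
\end{lemma}

We call such a function $U$ an \emph{extremal}.

\begin{proof}
By Ekeland's principle we may assume that $J'(u_n)\to0$. By \eqref{refined} there are cubes $Q_n'$ with $|\int_{Q_0}(u_n)_{Q'_n}|\ge c>0$. Every $\mathbb T$-image of $Q_n'$ carries a fixed amount of $\int|u_n|^{p^*}$, so the distance from $Q_n'$ to the axis is at most a constant times its side. After rescaling by a nearby axial cube of the same side, $u_n\rightharpoonup U\ne0$. The gradients converge a.e.\ by \cite[Theorem 2.1]{BM}. With $t=|U|_{p^*}^{p^*}$, the Brezis--Lieb lemma gives
\[
S_k=\norm U^p+\lim\norm{u_n-U}^p\ge S_k\big(t^{p/p^*}+(1-t)^{p/p^*}\big).
\]
So $t=1$ and the convergence is strong. Both $U$ and $\sigma|U|$ are minimizers, so both solve the equation. The Harnack inequality gives $|U|>0$ off $Z$, and hence $U=\pm\sigma|U|$.
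\end{proof}

\subsection{Some estimates}

Call $v\in\D^G$ \emph{admissible} if $\sigma v>0$ off $Z$ and $-\Delta_pv=a(x)|v|^{p^*-2}v$ with $a$ continuous and $S_k/2\le a\le2S_k$.

\begin{lemma}\label{Ldec}
Let $L\ge1$, let $k$ be sufficiently large depending on $N,p,L$, and let $U$ be an extremal. The admissible functions $v$ in some neighborhood of $U$ are bounded in $C^{1,\alpha}(\R^N)$ and satisfy, uniformly,
\begin{equation}\label{decay}
|v|\le C\min\{\rho,|x|^{-1}\}^L,\qquad|\nabla v|\le C|x|^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
Near $U$, the $L^{p^*}$-norm of $v$ is uniformly small on small balls and outside a large ball. This gives the $C^{1,\alpha}$-bound, and shows that $|x|^{N/p^*}|v|$ is small for large $|x|$. Hence $r^pa|v|^{p^*-p}\le1$ in $B_r(x)$, both when $r$ is small and when $r=|x|/2$ is large. In either case
\[
|\nabla v|\le C_0\,r^{-1}\sup_{B_r(x)}|v|\quad\text{in }B_{r/2}(x),
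\]
where $C_0$ depends only on $N$ and $p$. Since $v=0$ on $Z$, \eqref{dense} gives
\[
\sup_{\rho\le r}|v|\le\frac{2\pi C_0}k\sup_{\rho\le2r}|v|,\qquad\sup_{|x|\ge2R}|v|\le\frac{2\pi C_0}k\sup_{|x|\ge R}|v|
\]
for small $r$ and large $R$. Take $2\pi C_0/k\le2^{-L}$ and iterate.
\end{proof}

Assume \eqref{H} and put $\kappa_2=N-(N-p)s/p>0$. If $\nu=1$, put $\kappa_1=N(p-q)/p$, so that \eqref{H} says $\kappa_1>\kappa_2$. If $\nu=0$, let $\kappa_1$ be any number larger than $\kappa_2$. Set $\theta_0=\kappa_1/(\kappa_1-\kappa_2)$.

\begin{lemma}\label{Ltest}
Let $k$ be sufficiently large and let $B=B_r(0)$. There is $c>0$ such that for every $b>0$ some symmetric $u\in W^{1,p}_0(B)$ with $|u|_{p^*}=1$ satisfies
\[
\max_{t\ge0}E_b(tu)\le c_k-c\min\{b,1\}^{\theta_0}.
\]
\end{lemma}

\begin{proof}
Take $L\ge\kappa_1+2N$ in Lemma \ref{Ldec}. Let $u_\eps$ be the $L^{p^*}$-normalization of $\psi(x)\,\eps^{-N/p^*}U(x/\eps)$, where $\psi\in C_0^\infty(B)$ is radial and equals $1$ near $0$. By \eqref{decay},
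\[
\norm{u_\eps}^p\le S_k+C\eps^{\kappa_1},\qquad\nu|\nabla u_\eps|_q^q\le C\eps^{\kappa_1},\qquad|u_\eps|_s^s\ge c\eps^{\kappa_2}.
\]
For $t$ outside a fixed compact subset of $(0,\infty)$ we have $E_b(tu_\eps)\le c_k/2$. For $t$ in it, $E_b(tu_\eps)\le c_k+C\eps^{\kappa_1}-cb\eps^{\kappa_2}$. Let $\eps^{\kappa_1-\kappa_2}$ be a small multiple of $\min\{b,1\}$.
\end{proof}

\subsection{A compactness result}

The next lemma is a variant of \cite[Proposition 3.1]{HPS}.

\begin{lemma}\label{LPS}
Let $b_j\to b$, $E_{b_j}(u_j)\to c$, and $E_{b_j}'(u_j)\to0$. A subsequence of $(u_j)$ converges weakly to a critical point $u$ of $E_b$ with $E_b(u)\le c$. If the $u_j$ are symmetric and $0<c<c_k$, then $u\ne0$.
\end{lemma}

\begin{proof}
Considering $E_{b_j}(u_j)-E_{b_j}'(u_j)u_j/r$ with $\max\{p,s\}<r<p^*$ shows that $(u_j)$ is bounded. A subsequence converges weakly, and its gradients converge a.e.\ \cite{BM}, so the limit $u$ is a critical point. Moreover,
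\[
c+o(1)=\frac1N\norm{u_j}^p+\nu\Big(\frac1q-\frac1{p^*}\Big)|\nabla u_j|_q^q-b\Big(\frac1s-\frac1{p^*}\Big)|u_j|_s^s,
\]
so $E_b(u)\le c$ by lower semicontinuity. If the $u_j$ are symmetric and $u=0$, then $\norm{u_j}^p\le S_k^{-p^*/p}\norm{u_j}^{p^*}+o(1)$. Along a subsequence, either $u_j\to0$ and $c=0$, or $\norm{u_j}^p\ge S_k^{N/p}+o(1)$ and $c\ge c_k$.
\end{proof}

\subsection{A weighted inequality}

Fix nonnegative functions $e_j\in C_0^\infty(\R^N\setminus Z)$ with $e_j\circ g=e_j$ for all $g\in G$, whose positivity sets exhaust $\R^N\setminus Z$. Let $H_m$ be the span of the functions $e_jx^\gamma$ with $j,|\gamma|\le m$. It is finite dimensional and $G$-invariant. We write $\phi\perp H_m$ if $\int\phi h=0$ for all $h\in H_m$. A function in $L^1_{loc}(\R^N\setminus Z)$ that is orthogonal to every $H_m$ vanishes.

\begin{proposition}\label{Pw}
Let $p>2$, let $k$ be sufficiently large depending on $N$ and $p$, and let $U$ be an extremal. For every $\eps>0$ there is $m$ such that
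\[
\int|v|^{p^*-2}\phi^2\le\eps\int|\nabla v|^{p-2}|\nabla\phi|^2
\]
for all admissible $v$ with $\norm{v-U}\le1/m$ and all $\phi\in\D$ with $\phi\perp H_m$.
\end{proposition}

For positive solutions in bounded domains, related inequalities were proved by Damascelli and Sciunzi \cite{DS} and Cingolani et al.\ \cite{CDS}. Here $\Delta_pv$ changes sign and decays rapidly, so a different argument is needed. We first deal with the region where $\nabla v$ is small. We use the identity
\begin{equation}\label{local}
\int\Big(|\nabla v|^{p-2}\,\nabla v\cdot DW\,\nabla v-\frac1p|\nabla v|^p\divg W\Big)=\int f\,W\cdot\nabla v,
\end{equation}
which holds for $C^1$-solutions of $-\Delta_pv=f$ with $f$ continuous and for Lipschitz vector fields $W$ with compact support \cite[Lemma 1]{DMS}.

\begin{lemma}\label{Lflat}
Let $p>2$ and $K\ge1$. Let $v\in C^1(\R^N)$ solve $-\Delta_pv=f$ with $f$ continuous, and let $\psi$ be Lipschitz with compact support $F\subset B_K(0)$. Assume that $0\le f\le K$ on $F$, that $|\nabla v(x)-\nabla v(x')|\le K|x-x'|^\alpha$ for $x\in F$ and $|x-x'|\le1/K$, and that
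\[
\int\big(|\nabla v|^{p-2}|\nabla\psi|^2+|\nabla v|^p\psi^2\big)\le1.
\]
Then there are $A$ and $C$, depending only on $N$ and $p$, such that
\[
\int f\,(|\psi|-T)_+^2\le CK\tau\qquad\text{for }0<\tau<1\text{ and }T=(2K/\tau)^A.
\]
\end{lemma}

\begin{proof}
First let $\xi$ be Lipschitz, supported in $F$, and zero where $|\nabla v|\ge\tau$. Put $a_1=\int|\nabla v|^p\xi^2$ and $a_2=\int|\nabla v|^{p-2}|\nabla\xi|^2$. Testing the equation with $\xi^2$ gives $\int f\xi^2\le2\sqrt{a_1a_2}$. Taking $W=\xi^2x$ in \eqref{local} gives
\[
\Big(\frac Np-1\Big)a_1\le CK\int|\nabla v|^p|\xi||\nabla\xi|+K\tau\int f\xi^2\le CK\tau\sqrt{a_1a_2}.
\]
Hence
\begin{equation}\label{flat}
\int f\xi^2\le CK\tau a_2.
\end{equation}

Now let $F_1=F\cap\{|\nabla v|\ge\tau\}$, $r=\frac12(\tau/2K)^{1/\alpha}$, and $\zeta=(1-\dist(\cdot,F_1)/r)_+$. We have $|\nabla v|\ge\tau/2$ within distance $2r$ of $F_1$. The Sobolev inequality, applied to $\psi$ times a cutoff, therefore bounds $\int_{\{\zeta>0\}}|\psi|^{2N/(N-2)}$ by a fixed power of $2K/\tau$. So $\psi_T=(|\psi|-T)_+$ satisfies $\int_{\{\zeta>0\}}\psi_T^2\le r^2$ if $A$ is large. The function $\xi=(1-\zeta)\psi_T$ then has $a_2\le4$, and \eqref{flat} gives
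\[
\int f\psi_T^2\le2\int f\xi^2+2Kr^2\le CK\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pw}]
We use Lemma \ref{Ldec} with $L$ large, depending only on $N$ and $p$. Let $v$ be admissible and close to $U$, and let $\phi\in C_0^\infty(\R^N)$ satisfy
\begin{equation}\label{normal}
\int\big(|\nabla v|^{p-2}|\nabla\phi|^2+|v|^{p^*-2}\phi^2\big)\le1.
\end{equation}
The constants $c$ and $C$ may depend on $k$, $L$, and $U$, but not on $v$ or $\phi$. The constants $A_i$ depend only on $N$ and $p$.

\emph{Step 1: Behavior near $Z$.} For $\rho(x)>0$, let $d(x)=\dist(\vartheta(x),\frac\pi k\Z)$. Let $M(x)>0$ be the value of $v$ at a point with the same $|z_1|,|z_2|,y$ as $x$ and with $\vartheta=\pi/2k$. By \eqref{decay},
\begin{equation}\label{size}
M(x)\ge t\quad\Longrightarrow\quad c\,t^{1/L}\le\rho(x)\le|x|\le C\,t^{-1/L}.
\end{equation}
The function $\rho^p|v|^{p^*-p}$ is bounded, so the local estimates hold uniformly in the balls $B_{\rho(x)/2}(x)$. Harnack chains in the wedges show that $M$ is comparable to $M(x)$ in such a ball, and that $c\,d^CM\le|v|\le C\,d^{-C}M$. A small power of $|v|/M$ thus has bounded average in the ball. The local bound and the $C^{1,\alpha}$-estimate now give
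\begin{equation}\label{upper}
|v|\le CM,\qquad|\nabla v|\le CM/\rho,\qquad[\nabla v]_{C^\alpha(B_{\rho/4}(x))}\le CM/\rho^{1+\alpha}.
\end{equation}
Since $|v|$ is $p$-superharmonic in each wedge, the Hopf barrier in an interior ball of radius $c\rho$ gives $|\nabla v|\ge cM/\rho$ on $Z\cap\{\rho>0\}$. By \eqref{upper}, this lower bound persists within distance $\kappa\rho$ for a small $\kappa>0$.

Choose balls $B_i=B_{\kappa\rho(x_i)}(x_i)$ with centers in $Z\cap\{\rho>0\}$ and bounded overlap, such that the balls $\frac12B_i$ cover $Z\cap\{\rho>0\}$. Then $|\nabla v|\ge cM/\rho$ in $B_i$, and the $B_i$ cover a layer $\Lambda=\{\rho>0,\ d\le d_0\}$ with $d_0>0$.

\emph{Step 2: Connectedness.} Let $x\in\W$ and $t=v(x)$. Let $O\subset\W$ be the component of $\{v>t/2\}$ containing $x$, and let $\mu=\sup_Ov$. With $\delta=(p^*-p)/2$ and $L\delta\ge N+1$, \eqref{decay} gives
\[
-\Delta_pv\le C\mu^{p-1+\delta}(1+|x|)^{-N-1}\quad\text{in }O.
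\]
The equation $-\Delta_pw=(1+|x|)^{-N-1}$ has a bounded positive radial solution. Comparison with it gives $\mu/2\le\mu-t/2\le C\mu^{1+\delta/(p-1)}$, so $\mu\ge c$. Thus $x$ is joined to a point where $v\ge c$ by a path in $\W$ along which $v>t/2$.

Rotating $z_1$ projects this path continuously onto any face $\{\vartheta=j\pi/k\}$ without changing $M$. Consequently, every $B_i$ with $M(x_i)\ge t$ is joined to a ball on which $M\ge c$ by a chain of distinct balls $B_j$ with $M(x_j)\ge ct$, in which consecutive balls $\frac12B_j$ intersect.

\emph{Step 3: The layer.} Let $0<t\le1$. By \eqref{size}, at most $Ct^{-2N/L}$ balls have $M(x_j)\ge ct$. In each of them \eqref{normal} gives $\int_{B_j}|\nabla\phi|^2\le Ct^{2-p-p/L}$. On the last ball of a chain, $\rho$ is comparable to $1$ and $|v|\ge c$ on a fixed portion, so the mean of $\phi$ there is bounded by \eqref{normal}. Applying the Poincar\'e inequality along the chains gives
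\begin{equation}\label{chain}
\sum_{M(x_i)\ge t}\int_{B_i}\big(\phi^2+|\nabla\phi|^2\big)\le Ct^{2-p-A_1/L}.
\end{equation}
Let $\beta=(A_1+p+1)/L$, and take $L$ so large that $\beta<\min\{1/2,\delta\}$. Summing over dyadic $t$ and using \eqref{size}, we get
\begin{equation}\label{layer}
\int_\Lambda M^{p-2+\beta}(1+\rho^{-p})\,\phi^2\le C.
\end{equation}
Since $|v|\le CM\le C$, it follows that $\int_{\Lambda\cap\{|v|<t\}}|v|^{p^*-2}\phi^2\le Ct^\delta$.

\emph{Step 4: The rest of the wedges.} It suffices to work in $\W$. Let $\xi=\zeta(\vartheta)\phi$, where the cutoff $\zeta$ is $0$ for $d\le d_0/2$ and $1$ for $d\ge d_0$. By \eqref{normal}, \eqref{upper}, and \eqref{layer}, $\int_\W v^\beta|\nabla v|^{p-2}|\nabla\xi|^2\le C$. Testing $-\Delta_pv\ge0$ with $v^{\beta-1}\xi^2$ gives
\[
\int_\W v^{\beta-2}|\nabla v|^p\xi^2\le\frac4{(1-\beta)^2}\int_\W v^\beta|\nabla v|^{p-2}|\nabla\xi|^2\le C.
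\]
To justify the test, first cut $\xi$ off in $\{\rho<r\}$. The error is $O(\sup_{\rho<r}|v|^\beta)$, because $|\{\rho<r\}\cap\supp\phi|=O(r^2)$, and it tends to $0$ with $r$.

Fix a cutoff $\eta$ supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. For $0<t\le\sup v$, put
\[
\psi=c\,t^{(p-2+\beta)/2}\,\xi\,\eta(v/t)\quad\text{in }\W,
\]
and $\psi=0$ elsewhere. On $\supp\psi$, $M$ is comparable to $t$ and $f=-\Delta_p(v/t)$ is comparable to $t^{p^*-p}$. By the last two integral bounds, \eqref{size}, and \eqref{upper}, Lemma \ref{Lflat} applies to $v/t$ and $\psi$ with $K=Ct^{-2/L}$, provided $c$ is small. It gives
\begin{equation}\label{slab}
t^{p^*-p}\int(|\psi|-T)_+^2\le CK\tau,\qquad T=(2K/\tau)^A.
\end{equation}
For $t<1$, take $\tau=t^{\delta/2A}$. Then
\[
\int_{(\W\setminus\Lambda)\cap\{t\le v\le2t\}}v^{p^*-2}\phi^2\le Ct^{-\beta}\big(K\tau+t^{2\delta}K^NT^2\big)\le Ct^{-A_2/L}\big(t^{\delta/2A}+t^\delta\big).
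\]
For large $L$ the right side is bounded by a positive power of $t$. Summing over dyadic $t$ and using Step 3, we find $\delta'>0$ such that
\begin{equation}\label{tail}
\int_{\{|v|<t\}}|v|^{p^*-2}\phi^2\le Ct^{\delta'}.
\end{equation}
Moreover, for fixed $t>0$ the functions $\phi^2$ are uniformly integrable on $\{|v|\ge t\}$. In $\Lambda$ this follows from \eqref{chain} and the Sobolev inequality. Outside $\Lambda$ it follows by letting $\tau\to0$ in \eqref{slab} for finitely many dyadic levels.

\emph{Step 5: Conclusion.} Suppose the proposition is false. By density, there are admissible $v_n\to U$ and $\phi_n\in C_0^\infty(\R^N)$ satisfying \eqref{normal}, with $\phi_n\perp H_n$ and $\int|v_n|^{p^*-2}\phi_n^2\ge c$. Since $v_n\to U$ in $C^1_{loc}$, the sequence $(\phi_n)$ is bounded in $H^1_{loc}(\{U\ne0,\ \nabla U\ne0\})$. This open set has full measure, because $\Delta_pU=0$ a.e.\ on $\{\nabla U=0\}$ \cite{Lou}.

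A subsequence therefore converges a.e., and by uniform integrability it converges in $L^2_{loc}(\R^N\setminus Z)$. The limit is orthogonal to every $H_m$, so it is zero. For each $t>0$, the sets $\{|v_n|\ge t\}$ lie in a fixed compact subset of $\R^N\setminus Z$. Now \eqref{tail} gives $\int|v_n|^{p^*-2}\phi_n^2\to0$, a contradiction.
\end{proof}

\subsection{A topological obstruction}

In this subsection $p^*>2$ and $k$ is sufficiently large.

\begin{lemma}\label{Lmin}
Let $U$ be an extremal and let $u_n\to U$ in $\D$. Assume that, for each $m$, $u_n-u_n^\sharp\perp H_m$ for all large $n$. Then $J(u_n)\ge0$ for all large $n$.
\end{lemma}

\begin{proof}
The pointwise Taylor inequalities for $|\cdot|^p$ and $|\cdot|^{p^*}$, together with the concavity of $t^{p/p^*}$, give $r,c,C>0$ such that
\begin{equation}\label{taylor}
J(v+\phi)\ge J(v)+J'(v)\phi+c\,R(v,\phi)-C\int|v|^{p^*-2}\phi^2
\end{equation}
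for $\norm{v-U}\le r$ and $\norm\phi\le2r$. Here
\[
R(v,\phi)=\norm\phi^2\ \text{ if }p\le2,\qquad R(v,\phi)=\norm\phi^p+\int|\nabla v|^{p-2}|\nabla\phi|^2\ \text{ if }p>2.
\]
For $p\le2$ we used H\"older's inequality, and in both cases a term $C\norm\phi^{p^*}$ has been absorbed. Note that
\begin{equation}\label{weak}
\int|v_n|^{p^*-2}\phi_n^2\to0\quad\text{if }v_n\to v\text{ and }\phi_n\rightharpoonup0\text{ in }\D.
\end{equation}

Let $p\le2$, and take $v=u_n^\sharp$ and $\phi_n=u_n-u_n^\sharp$, which we may assume is nonzero. Then $J(v)\ge0$, $J'(v)\phi_n=0$, and $\phi_n/\norm{\phi_n}\rightharpoonup0$. The claim follows from \eqref{taylor} and \eqref{weak}.

Let $p>2$, and take $m$ from Proposition \ref{Pw} with $\eps=c/C$. Then
\begin{equation}\label{star}
J(v+\phi)\ge J(v)+J'(v)\phi+c\norm\phi^p
\end{equation}
for admissible $v$ near $U$ and for $\phi\perp H_m$ with $\norm\phi\le2r$. Also, by \eqref{taylor} and \eqref{weak},
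\begin{equation}\label{lsc}
J(w_j)\ge J(w)+c\norm{w_j-w}^p+o(1)\quad\text{if }w_j\rightharpoonup w\text{ and }\norm{w_j-U}\le r.
\end{equation}
So for large $n$ the functional $J$ attains its minimum on
\[
\{v\in\D^G:\norm{v-U}\le r,\ v-u_n^\sharp\perp H_m\}
\]
at some $v_n$, and $0\le J(v_n)\le J(u_n^\sharp)\to0$. By \eqref{lsc}, any weak limit point $v$ of $(v_n)$ is a strong one and has $J(v)=0$. Since $v-U\perp H_m$, \eqref{star} at $U$ gives $v=U$. Thus $v_n\to U$.

It follows that $J'(v_n)$ vanishes on the symmetric functions orthogonal to $H_m$. By averaging, it vanishes on all functions orthogonal to $H_m$. Hence
\[
-\Delta_pv_n=\mu_n|v_n|^{p^*-2}v_n+h_n,\qquad\mu_n\to S_k,\quad h_n\in H_m,\quad h_n\to0.
\]
By regularity, $v_n\to U$ locally uniformly, so $\sigma v_n$ is bounded below by a positive constant on the supports of the functions in $H_m$. Therefore $\sigma|v_n|$ satisfies the same linear constraints, has the same value of $J$, and also tends to $U$. We replace $v_n$ by this minimizer. Its equation and the Harnack inequality show that it is admissible. Since $u_n-v_n\perp H_m$, \eqref{star} gives $J(u_n)\ge J(v_n)\ge0$.
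\end{proof}

For a finite group $P$, let $\mathcal E_j(P)$ be the join of $j$ copies of $P$ with the diagonal action. The next lemma is a known consequence of the Segal conjecture (cf.\ Bartsch \cite{Ba} and Clapp and Puppe \cite{CP}). We include the deduction.

\begin{lemma}\label{LBU}
Let $P$ be a finite $2$-group and let $D\in\mathbb N$. There is $j$ such that every continuous map $\Psi:\mathcal E_j(P)\to\R^D$ is constant on some $P$-orbit.
\end{lemma}

\begin{proof}
Let $V=\{(w_g)\in(\R^D)^P:\sum w_g=0\}$, so that $V^P=0$. If the lemma fails, then subtracting the mean from $(\Psi(g^{-1}x))_g$ gives an equivariant map $\mathcal E_j(P)\to V\setminus\{0\}$ for every $j$. The class $e$ of the inclusion $S^0\to S^V$, in the equivariant stable cohomotopy group $\pi_P^V(\mathrm{pt})$, then pulls back to zero on every $\mathcal E_j(P)$.

This group is a finitely generated module over the Burnside ring of $P$. Let $I$ be the augmentation ideal. Carlsson's theorem \cite{Ca}, in the form given in \cite{AHJM}, says that the $I$-adic completion of $\pi_P^V(\mathrm{pt})$ is $\varprojlim_j\pi_P^V(\mathcal E_j(P))$. By Krull's intersection theorem, $(1+x)e=0$ for some $x\in I$. On $P$-fixed points $e$ is the identity of $S^0$, so $1+|x^P|=0$. But $|x^P|\equiv|x|=0\pmod2$ because $P$ is a $2$-group, a contradiction.
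\end{proof}

\begin{proposition}\label{Pobs}
There are a finite $2$-group $P\subset G$ and $j_0\ge1$ such that no continuous $P$-equivariant map sends $\mathcal E_{j_0}(P)$ into
\[
X=\{u\in\D:|u|_{p^*}=1,\ \norm u^p<S_k\}.
\]
\end{proposition}

\begin{proof}
For $2^n\ge k$, let $P_n$ be the $2$-subgroup of $G$ defined by $\omega_1,\omega_2\in2^{1-n}\pi\Z$. Then $G=\mathbb TP_n$. Suppose that equivariant maps $\mathcal E_j(P_n)\to X$ exist for all $n$ and $j$.

\emph{Step 1.} Let $\mathcal F_n$ consist of $1_{Q_0}$ and the functions $e_jx^\gamma$ with $j,|\gamma|\le n$. For $u\in X$, let $\Phi(u)$ be the family of numbers
\[
\zeta_{h,Q}(u)=\Big(\int|u_Qh|-\frac1n\Big)_+\quad\text{and}\quad\zeta_{h,Q}(u)\int u_Qh,
\]
where $h\in\mathcal F_n$ and $Q$ is dyadic. If $\int|u_Qh|>1/2n$, then the set
\[
\{x\in x_Q+\ell\supp h:c\le\ell^{N/p^*}|u(x)|\le C\}
\]
carries at least $c$ of the mass $\int|u|^{p^*}=1$, where $c$ and $C$ depend only on $n$. These sets have bounded overlap as $Q$ varies. So $\Phi(u)$ has at most $D=D(n)$ nonzero entries, and only finitely many entries are nonzero near any given $u$.

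Enumerate the entries. The map $(w_i)\mapsto(\sum_ii^lw_i)_{0\le l<2D}$ is injective on vectors with at most $D$ nonzero entries. Composing it with $\Phi$ and applying Lemma \ref{LBU}, we get $u_n\in X$ with $\Phi(gu_n)=\Phi(u_n)$ for all $g\in P_n$. Thus, for $g\in P_n$, $h\in\mathcal F_n$, and all $Q$,
\begin{equation}\label{alt}
\int(gu_n-u_n)_Q\,h=0\qquad\text{or}\qquad\int|(gu_n)_Qh|,\ \int|(u_n)_Qh|\le\frac1n.
\end{equation}

\emph{Step 2.} Taking $h=1_{Q_0}$ in \eqref{alt} and using \eqref{refined} gives $\max_{g\in P_n}|gu_n-u_n|_{p^*}\to0$. We claim that also $|g_nu_n-u_n|_{p^*}\to0$ whenever $g_n\to1$ in $\mathbb T$. Otherwise, along a subsequence, \eqref{refined} gives cubes $Q_n$ with
\begin{equation}\label{cube}
|Q_n|^{1/p^*-1}\Big|\int_{g_n^{-1}Q_n}u_n-\int_{Q_n}u_n\Big|\ge c.
\end{equation}
Then $Q_n$ or $g_n^{-1}Q_n$ carries a fixed amount of $\int|u_n|^{p^*}$, and so do all its $P_n$-images. Hence the distance from $Q_n$ to the axis is at most a constant times its side. But then $|Q_n\triangle g_n^{-1}Q_n|=o(|Q_n|)$, and H\"older's inequality contradicts \eqref{cube}. This proves the claim, and it follows that $|u_n-u_n^\sharp|_{p^*}\to0$.

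\emph{Step 3.} We have $\norm{u_n^\sharp}^p\le\norm{u_n}^p<S_k$ and $|u_n^\sharp|_{p^*}\to1$, so Lemma \ref{Lext} applies to $u_n^\sharp$. After rescaling by axial cubes $Q_n$ and possibly changing signs, $u_n^\sharp\to U$ for an extremal $U$. Then $u_n\rightharpoonup U$ and $\norm{u_n}\to\norm U$, so $u_n\to U$.

Fix $h=e_jx^\gamma\not\equiv0$. Since $\int|Uh|>0$, \eqref{alt} with $Q=Q_n$ shows that the rescaled functions satisfy $\int(gu_n)h=\int u_nh$ for all $g\in P_n$ when $n$ is large. On each coset of $\mathbb T$, the function $g\mapsto\int(gu_n)h$ is a trigonometric polynomial of degree at most $|\gamma|$. Its means over $G$ and over $P_n$ therefore agree when $2^n>|\gamma|$, so $\int(u_n-u_n^\sharp)h=0$ for large $n$. Lemma \ref{Lmin} now gives $J(u_n)\ge0$, which contradicts $u_n\in X$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{TA}}

For any $c_*$, the set $\B$ is measurable. Indeed, by Lemma \ref{LPS}, the parameters admitting a solution with $E_b(u)\le c_*$ and $|u|_s\ge\delta$ form a closed subset of $(0,\infty)$.

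If $p^*\le2$, then $p<2-1/N$ and $N>p^2$. In this case a solution of energy at most $S^{N/p}/N$ is known to exist for all small $b>0$, by \cite[Corollary 2.5]{HPS} when $\nu=1$ and by \cite{GP1,GP2} when $\nu=0$. So we assume that $p^*>2$. Fix $k$ large enough for Lemma \ref{Ltest} and Proposition \ref{Pobs}, and let $c_*=c_k$. After a translation,
\[
B=B_r(0)\subset\Omega\subset B'=B_R(0),\qquad r<R.
\]

For open $O\subset B'$, let $\mathcal S(O)=\{u\in W^{1,p}_0(O):|u|_{p^*}=1\}$, which is a $C^2$-manifold. Let $t_0=(S/2)^{1/(p^*-p)}$. For $u\in\mathcal S(B')$,
\[
t^{1-p}\frac d{dt}E_b(tu)=\norm u^p+\nu t^{q-p}|\nabla u|_q^q-b\,t^{s-p}|u|_s^s-t^{p^*-p}.
\]
There is $b_*\in(0,1)$ such that, for $0\le b\le b_*$, this function is positive at $t_0$ and has negative derivative on $[t_0,\infty)$. It has a unique zero $t_b(u)$ there. Thus
\[
I_b(u)=\max_{t\ge t_0}E_b(tu)=E_b(t_b(u)u)
\]
is of class $C^1$ in $(b,u)$, nonincreasing in $b$, and invariant under $G$. Set
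\[
Y_b^a(O)=\{u\in\mathcal S(O):I_b(u)\le a\}.
\]
Since $I_0(u)\ge\norm u^N/N$, we have $Y_0^a(O)\subset X$ for $a<c_k$. Where $I_b(u)\le c_k$, both $\norm u$ and $t_b(u)$ are bounded. So there is $C_1$ such that
\begin{equation}\label{db}
0\le-\partial_bI_b(u)=\frac1s\,t_b(u)^s|u|_s^s\le C_1\min\{1,|u|_s^s\}\quad\text{if }I_b(u)\le c_k.
\end{equation}

\begin{lemma}\label{Ldef}
Let $0<b_1<b\le b_*$ and $\mu=|\B\cap(0,b)|$, and let $a+C_1\mu<a'<c_k$. There is a continuous map $\eta:[0,1]\times Y_{b_1}^a(\Omega)\to Y_{b_1}^{a'}(\Omega)$ such that $\eta_0$ is the identity, each $\eta_\tau$ fixes $Y_0^a(\Omega)$ pointwise, and $\eta_1$ takes values in $Y_0^{a'}(\Omega)$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and choose an open set $O\subset\R$ containing $0$ and $\B\cap(0,b)$, with $|O|<\mu+\delta$. Consider the closed set
\[
F=\{(\lambda,u)\in([0,b_1]\setminus O)\times\mathcal S(\Omega):a+\delta\le I_\lambda(u)\le a',\ |u|_s\ge\delta\}.
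\]
The norm of $I_\lambda'(u)$ is bounded away from zero on $F$. Otherwise the functions $t_\lambda(u)u$ would provide a sequence as in Lemma \ref{LPS} with nonzero weak limit, and hence a point of $\B$ in $[0,b_1]\setminus O$.

A partition of unity gives a bounded, locally Lipschitz tangent field $V(\lambda,u)$ on $\mathcal S(\Omega)$ such that $I_\lambda'(u)V\ge0$ everywhere, $I_\lambda'(u)V\ge C_1$ on $F$, and $V=0$ where $I_\lambda(u)\le a$. Solve
\[
\dot u(t)=-V(b_1-t,u(t)),\quad0\le t\le b_1,\qquad u(0)\in Y_{b_1}^a(\Omega).
\]
While $I_{b_1-t}(u(t))$ lies in $[a+\delta,a']$, \eqref{db} bounds its derivative above by $C_1(1_O(b_1-t)+\delta^s)$. Hence, for small $\delta$,
\[
I_{b_1}(u(t))\le I_{b_1-t}(u(t))\le a+\delta+C_1(\mu+\delta+b_1\delta^s)<a'.
\]
If $I_0(u(0))\le a$, then $I_\lambda(u(0))\le a$ for all $\lambda$, so the trajectory is constant. Put $\eta_\tau(u(0))=u(\tau b_1)$.
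\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Let $P$ and $j_0$ be as in Proposition \ref{Pobs}. The dilation $Tu(x)=(R/r)^{N/p^*}u(Rx/r)$ maps $\mathcal S(B')$ into $\mathcal S(B)$ and commutes with $G$. It preserves $\norm u$, does not increase $|\nabla u|_q$, and divides $|u|_s^s$ by $K=(R/r)^{\kappa_2}>1$. Hence
\begin{equation}\label{dil}
T\big(Y_\lambda^a(B')\big)\subset Y_{K\lambda}^a(B)\quad\text{for }0\le K\lambda\le b_*.
\end{equation}

Fix $b\le b_*$, and put $b_j=K^{j-j_0}b$ for $0\le j\le j_0$. By Lemma \ref{Ltest}, there is a symmetric $u_0\in\mathcal S(B)$ with $I_{b_0}(u_0)\le c_k-\gamma$, where $\gamma=c\,b^{\theta_0}$ and $c$ does not depend on $b$. We claim that
\begin{equation}\label{claim}
C_1|\B\cap(0,b)|\ge\frac\gamma{j_0+1}.
\end{equation}
This proves the theorem for any $\theta>\theta_0$. When $\nu=0$, taking $\kappa_1$ large makes $\theta_0$ arbitrarily close to $1$.

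Suppose \eqref{claim} fails, and let $a_j=c_k-\gamma+j\gamma/(j_0+1)$. Write $\mathcal E_j=\mathcal E_j(P)$ and $\mathcal E_0=\emptyset$, and let $C\mathcal E_j$ be the cone over $\mathcal E_j$ with vertex $o$, which is fixed by $P$. We construct continuous $P$-equivariant maps of pairs
\[
h_j:(C\mathcal E_j,\mathcal E_j)\to\big(Y_{b_j}^{a_j}(B),Y_0^{a_j}(B)\big),\qquad0\le j\le j_0.
\]
Put $h_0(o)=u_0$. Given $h_j$ with $j<j_0$, let $\eta$ be the deformation of Lemma \ref{Ldef} for the parameter $b_j$ and the levels $a_j$ and $a_{j+1}$. A point of $C\mathcal E_{j+1}$ has the form $\tau_0o+\tau_1g+\tau_2x$, with $g\in P$, $x\in\mathcal E_j$, $\tau_i\ge0$, and $\sum\tau_i=1$. Define
\[
h_{j+1}(\tau_0o+\tau_1g+\tau_2x)=T\,g\,\eta_{\tau_1/(\tau_0+\tau_1)}\Big(h_j\big((\tau_0+\tau_1)o+\tau_2\,g^{-1}x\big)\Big).
\]
When $\tau_1=0$, this equals $Th_j(\tau_0o+\tau_2x)$, which does not depend on $g$. When $\tau_2=1$, the point $h_j(g^{-1}x)$ is fixed by every $\eta_\tau$, so the value is $Th_j(x)$. Thus $h_{j+1}$ is well defined and continuous, and it is equivariant by construction.

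Since $g\Omega\subset B'$, \eqref{dil} shows that $h_{j+1}$ takes values in $Y_{b_{j+1}}^{a_{j+1}}(B)$. On $\mathcal E_{j+1}$ we have $\tau_0=0$, so the values there lie in $Y_0^{a_{j+1}}(B)$. This completes the induction. Since $a_{j_0}<c_k$, the map $h_{j_0}$ sends $\mathcal E_{j_0}$ equivariantly into $X$, contrary to Proposition \ref{Pobs}.
\end{proof}

\subsection{Proof of Theorem \ref{TB}}

The domain $\Omega$ is $G$-invariant for every $k$. Fix $b>0$. For symmetric $u\in W^{1,p}_0(\Omega)$ with $|u|_{p^*}=1$, we have $E_b(u)\ge S_k/p-C$ with $C$ independent of $k$. This is at least $1$ when $k$ is large.

Consider the paths of symmetric functions joining $0$ to a large multiple of the function in Lemma \ref{Ltest}. Their mountain pass level $c$ satisfies $1\le c<c_k$. The mountain pass theorem gives a symmetric Palais--Smale sequence at level $c$, and by averaging it is a Palais--Smale sequence in $W^{1,p}_0(\Omega)$. Lemma \ref{LPS} yields a nontrivial symmetric solution $u_k$, which necessarily changes sign. Since $\norm{u_k}^p/|u_k|_{p^*}^p\ge S_k\to\infty$, infinitely many of these solutions are distinct. \qed

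\subsection{Proof of Theorem \ref{TC}}

Let $b\le1$, and let $u$ be a nontrivial weak solution. It is bounded by Moser iteration, and belongs to $C^1(\overline\Omega)$ by \cite{Li}. The Poho\v zaev identity of \cite[Theorem 2.8]{HPS} holds for such solutions by \cite{DMS}. Since $\Omega$ is star-shaped, it gives
\begin{equation}\label{poh}
\Big(\frac1q-\frac1p\Big)\int_\Omega|\nabla u|^q\le b\Big(\frac1s-\frac1{p^*}\Big)\int_\Omega|u|^s.
\end{equation}

(i) Since $(s-q)N/q\le p^*$, the H\"older and Sobolev inequalities give $|u|_s^s\le C|\nabla u|_q^q\,|u|_{p^*}^{s-q}$. So \eqref{poh} implies that $b\,|u|_{p^*}^{s-q}\ge c$. It remains to note that
\[
E_b(u)=E_b(u)-\frac1pE_b'(u)u\ge\frac1N|u|_{p^*}^{p^*}-Cb\,|u|_{p^*}^s.
\]

(ii) Let $s_0=Nq/(N-p)$. The hypothesis says that $s_0>p^*-1$. We show that
\begin{equation}\label{reverse}
\int_{\{|u|\ge1\}}|u|^{s_0}\le C\int_\Omega|\nabla u|^q.
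\end{equation}
With the Poincar\'e inequality this gives $|u|_s^s\le C|\nabla u|_q^q$, which contradicts \eqref{poh} for small $b$.

Let $q_1=\max\{1,p-1\}<q$ and $w=(\mathcal M|\nabla u|^{q_1})^{1/q_1}$. Fix $A>1$ and a small $\eps>0$. Let $t\ge1$ and $r=t^{-p/(N-p)}$, and suppose that $t\le|u(x)|<2t$ and $w(x)\le\eps t/r$. The mean of $|u-u(x)|$ over $B_r(x)$ is at most $C\eps t$. Since $\partial\Omega$ is smooth and $u=0$ outside $\Omega$, this forces $B_{r/2}(x)\subset\Omega$. Testing the equation with a standard cutoff $\zeta$ in this ball gives
\[
\Big|\int\big(|u|^{p^*-2}u+b|u|^{s-2}u\big)\zeta\Big|\le Cr^{N-1}\big(w(x)^{p-1}+w(x)^{q-1}\big)\le C\eps^{q-1}r^Nt^{p^*-1}.
\]
Say $u(x)>0$. The set $\{u\ge0\}$ contributes at least $c\,r^Nt^{p^*-1}$ to the integral. The set $\{-At\le u<0\}$ contributes at most $C\eps A^{p^*-1}r^Nt^{p^*-1}$ in absolute value. If $\eps=\eps(A)$ is small, it follows that
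\[
\mathcal M\big(|u|^{p^*-1}1_{\{|u|>At\}}\big)(x)\ge c\,t^{p^*-1},
\]
with $c$ independent of $A$. The weak type $(1,1)$ inequality now gives
\[
|\{t\le|u|<2t\}|\le|\{w>\eps t^{p^*/p}\}|+Ct^{1-p^*}\int_{\{|u|>At\}}|u|^{p^*-1}.
\]
Multiply by $t^{s_0}$ and sum over $t=1,2,4,\dots$. Since $s_0=qp^*/p>p^*-1$, we obtain
\[
\int_{\{|u|\ge1\}}|u|^{s_0}\le C_\eps\int w^q+CA^{p^*-1-s_0}\int_{\{|u|\ge1\}}|u|^{s_0}.
\]
For large $A$ the last term is absorbed, and \eqref{reverse} follows from the maximal theorem in $L^{q/q_1}$. \qed

\begin{thebibliography}{99}
\small

\bibitem{AHJM} J.~F. Adams, J.-P. Haeberly, S.~Jackowski, and J.~P. May. A generalization of the Segal conjecture. \emph{Topology}, 27:7--21, 1988.

\bibitem{AE} S.~Angeloni and P.~Esposito. The quasi-linear Brezis--Nirenberg problem in low dimensions. arXiv:2304.14215.

\bibitem{Ba} T.~Bartsch. On the existence of Borsuk--Ulam theorems. \emph{Topology}, 31:533--543, 1992.

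\bibitem{BM} L.~Boccardo and F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.}, 19:581--597, 1992.

\bibitem{Br} H.~Brezis. Some of my favorite open problems. \emph{Rend. Lincei Mat. Appl.}, 34:307--335, 2023.

\bibitem{BN} H.~Brezis and L.~Nirenberg. Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. \emph{Comm. Pure Appl. Math.}, 36:437--477, 1983.

\bibitem{CMP} P.~Candito, S.~A. Marano, and K.~Perera. On a class of critical $(p,q)$-Laplacian problems. \emph{NoDEA}, 22:1959--1972, 2015.

\bibitem{Ca} G.~Carlsson. Equivariant stable homotopy and Segal's Burnside ring conjecture. \emph{Ann. of Math.}, 120:189--224, 1984.

\bibitem{CDS} S.~Cingolani, M.~Degiovanni, and B.~Sciunzi. Weighted Sobolev spaces and Morse estimates for quasilinear elliptic equations. \emph{J. Funct. Anal.}, 286:110346, 2024.

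\bibitem{CL} M.~Clapp and L.~Lopez Rios. Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian. \emph{J. Differential Equations}, 265:891--905, 2018.

\bibitem{CP} M.~Clapp and D.~Puppe. Critical point theory with symmetries. \emph{J. Reine Angew. Math.}, 418:1--29, 1991.

\bibitem{DS} L.~Damascelli and B.~Sciunzi. Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations. \emph{J. Differential Equations}, 206:483--515, 2004.

\bibitem{DMS} M.~Degiovanni, A.~Musesti, and M.~Squassina. On the regularity of solutions in the Pucci--Serrin identity. \emph{Calc. Var. Partial Differential Equations}, 18:317--334, 2003.

\bibitem{DB} E.~DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 7:827--850, 1983.

\bibitem{Eg} H.~Egnell. Existence and nonexistence results for $m$-Laplace equations involving critical Sobolev exponents. \emph{Arch. Rational Mech. Anal.}, 104:57--77, 1988.

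\bibitem{FMNP} A.~J. Fern\'andez, M.~Medina, S.~L.~N. Neves, and A.~Pistoia. New solutions of the Brezis--Nirenberg problem in dimension three. arXiv:2612.30800.

\bibitem{FJ} D.~Fortunato and E.~Jannelli. Infinitely many solutions for some nonlinear elliptic problems in symmetrical domains. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 105:205--213, 1987.

\bibitem{GP1} J.~Garc\'{\i}a Azorero and I.~Peral Alonso. Existence and nonuniqueness for the $p$-Laplacian: nonlinear eigenvalues. \emph{Comm. Partial Differential Equations}, 12:1389--1430, 1987.

\bibitem{GP2} J.~Garc\'{\i}a Azorero and I.~Peral Alonso. Multiplicity of solutions for elliptic problems with critical exponent or with a nonsymmetric term. \emph{Trans. Amer. Math. Soc.}, 323:877--895, 1991.

\bibitem{GV} M.~Guedda and L.~V\'eron. Quasilinear elliptic equations involving critical Sobolev exponents. \emph{Nonlinear Anal.}, 13:879--902, 1989.

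\bibitem{HPS} K.~Ho, K.~Perera, and I.~Sim. On the Brezis--Nirenberg problem for the $(p,q)$-Laplacian. arXiv:2210.00680.

\bibitem{LZ} G.~Li and G.~Zhang. Multiple solutions for the $p\&q$-Laplacian problem with critical exponent. \emph{Acta Math. Sci. Ser. B}, 29:903--918, 2009.

\bibitem{Li} G.~M. Lieberman. The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations. \emph{Comm. Partial Differential Equations}, 16:311--361, 1991.

\bibitem{Lou} H.~Lou. On singular sets of local solutions to $p$-Laplace equations. \emph{Chin. Ann. Math. Ser. B}, 29:521--530, 2008.

\bibitem{St} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.}, 160:19--64, 1988.

\bibitem{SWY} L.~Sun, J.~Wei, and W.~Yang. On Brezis' first open problem: a complete solution. arXiv:2503.06904.

\bibitem{To} P.~Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. \emph{J. Differential Equations}, 51:126--150, 1984.

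\bibitem{Tr} N.~S. Trudinger. On Harnack type inequalities and their application to quasilinear elliptic equations. \emph{Comm. Pure Appl. Math.}, 20:721--747, 1967.

\bibitem{YY} H.~Yin and Z.~Yang. Multiplicity of positive solutions to a $p$-$q$-Laplacian equation involving critical nonlinearity. \emph{Nonlinear Anal.}, 75:3021--3035, 2012.

\end{thebibliography}

\end{document}
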